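\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{subsection}

\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\title{\large L\MakeLowercase{engths of} M\MakeLowercase{ori fibre spaces}}
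\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which numbers occur as lengths of Mori fibre spaces of relative dimension $d$: they are exactly the rational numbers in $(0,d+1]$. Each of them is realised on a projective $\Q$-factorial terminal variety of dimension $4d+6$, with general fibre $\PP^d$. So, already in a fixed dimension, the lengths of extremal rays of fibre type are dense in an interval. The main tool is a descent statement for reflexive modules on certain factorial singularities that are not analytically $\Q$-factorial.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}

The ground field is $\C$, and all varieties are quasi-projective.\\

Let $X$ be a $\Q$-factorial variety with log canonical (lc) singularities, and let $f\colon X\to Z$ be the contraction of a $K_X$-negative extremal ray. The most basic numerical invariant of the ray is its \emph{length}
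$$
l(X/Z)=\min\{-K_X\cdot C \mid C \mbox{ is a curve contracted by } f\}.
$$
Allowing only the curves over a closed point $z\in Z$ gives the local length $l_z(X/Z)$. If $X$ is smooth, the length is an integer between $1$ and $\dim X+1$. In general it is only a rational number, and one would like to know which rational numbers appear. The answer depends on the type of the contraction.

When $Z$ is a point, Fujino and Ishitsuka \cite{FI} conjectured that the lengths in a fixed dimension satisfy the ascending chain condition (ACC), and they proved this for toric varieties. Mayanskiy \cite{May} treated surfaces. At the other extreme, when $f$ is birational, the ACC fails: toric examples in dimension $n$ realise all the rational numbers in $(0,n-1)$, see Fujino and Sato \cite{FS}.

This paper is about the remaining case $0<\dim Z<\dim X$. The relative form of the conjecture (cf. \cite{FI}) asks whether the numbers $l_z(X/Z)$ satisfy the ACC when $d=\dim X-\dim Z$ is fixed. There is a good reason to expect some rigidity here. The ray is spanned by curves in the general fibre, so if the general fibre is $\PP^d$, then every contracted curve is numerically a multiple of a line. One constraint does hold: the sharp form of bend-and-break due to Jovinelly, Lehmann and Riedl \cite{JLR} gives $l_z(X/Z)\le d+1$. We show that, apart from rationality, there is no other.

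\bigskip

{\textbf{\sffamily{The set of lengths.}}}
Mori fibre spaces are defined in \ref{ss-mfs}. Their total spaces are $\Q$-factorial and lc.

\begin{thm}\label{t-set}
Let $d\in\N$. For a real number $l$, the following are equivalent:
\begin{enumerate}
\item $l=l(X/Z)$ for some Mori fibre space $X\to Z$ of relative dimension $d$;
\item $l=l_z(X/Z)$ for some Mori fibre space $X\to Z$ of relative dimension $d$ and some closed point $z\in Z$;
\item $l$ is rational and $0<l\le d+1$.
\end{enumerate}
\end{thm}

One might suspect that so many values can only be reached by letting the dimension of the base grow, or by letting the general fibre or the log discrepancies degenerate. The next result, which is the substance of the paper, says that none of this is needed.

\begin{thm}\label{t-main}
Let $d\in\N$ and let $l\in(0,d+1)$ be a rational number. Then there exist a Mori fibre space $f\colon X\to Z$ and a closed point $z\in Z$ such that
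\begin{itemize}
\item $X$ is projective, $\Q$-factorial and terminal, of dimension $4d+6$,
\item $Z$ is projective and locally factorial,
\item $Z\setminus\{z\}$ and $X\setminus f^{-1}\{z\}$ are smooth,
\item the general fibre of $f$ is $\PP^d$, and
\item $l(X/Z)=l_z(X/Z)=l$, and this value is attained by a smooth rational curve.
\end{itemize}
\end{thm}

\begin{cor}\label{c-dense}
Let $n\ge 10$. Every rational number in $(0,\lfloor\frac{n-2}{4}\rfloor]$ is the length of an extremal ray of fibre type on a projective $\Q$-factorial terminal variety of dimension $n$.
\end{cor}

For instance, every real number in $(0,2)$ is a limit, both from below and from above, of lengths of terminal Mori fibre spaces of dimension $10$ with general fibre $\PP^1$. This rules out the relative form of the ACC, and also its usual weakenings, such as the existence of a gap below the largest value or the rationality of accumulation points. Our examples need a base of positive dimension. They do not decide the original conjecture of \cite{FI}, in which $Z$ is a point.

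\bigskip

{\textbf{\sffamily{Outline of the proof of Theorem \ref{t-main}.}}}
Write $l=(d+1)\frac pq$ with $p<q$ coprime.

Step 1. We start with a local model. Its base is a toric singularity having a small modification whose exceptional locus is the weighted projective space $\PP(1,1,q,\dots,q)$. Over this modification we take a family of hyperplanes of $\PP^{d+1}$ whose equation vanishes identically along the exceptional locus. The fibre over the singular point is then
$$
\PP(1,1,q,\dots,q)\times\PP^{d+1}.
$$
The vanishing of the equation makes the anti-canonical divisor positive on the first factor, where its least degree is $(d+1)\frac pq$. This model is not a Mori fibre space, because its relative Picard number is two.

Step 2. The unwanted divisor class comes from the local class group of the base. We remove it by finding a \emph{factorial} singularity with the same henselisation. The rank one reflexive modules of the toric singularity do not survive this change, except for the trivial one. The key point (\ref{p-base}) is that every direct sum of them with trivial determinant does survive. We prove this first for a threefold node and then pass to higher dimension using symmetric algebras.

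Step 3. The local model is the projectivisation of the cokernel of a map between two such sums. We approximate the map by a general global one. The approximation keeps the special fibre, and genericity makes the total space smooth elsewhere.

Some of the ingredients have a history. The question of which modules descend from the henselisation or completion of a local ring is studied by Weston \cite{Wes}, who relates it to the determinant in dimension two, and by Frankild, Sather-Wagstaff and Wiegand \cite{FSW}. Lemma \ref{l-two-three} is a version of the ``two out of three'' principle found in \cite{FSW}. Scrolls with jumping fibres defined by reflexive sheaves are studied by Ballico and Wi\'sniewski \cite{BW}. An example of Mukai \cite[Example 8.13]{Kachi} has a similar shape to ours: it is a $\PP^1$-bundle over a punctured singular threefold germ, completed by a fibre of larger dimension.

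\bigskip

{\textbf{\sffamily{Plan of the paper.}}}
Section 2 fixes notation and recalls the results that we quote. Section 3 contains the descent statements. The examples of Theorem \ref{t-main} are built in Section 4, and Theorem \ref{t-set} and Corollary \ref{c-dense} are deduced in Section 5.

\section{\bf Preliminaries}

\subsection{Mori fibre spaces}\label{ss-mfs}
A \emph{Mori fibre space} is a projective morphism $f\colon X\to Z$ of normal varieties such that $f_*\cO_X=\cO_Z$, $X$ is $\Q$-factorial and lc, $-K_X$ is ample over $Z$, $\rho(X/Z)=1$, and $\dim Z<\dim X$. Since a multiple of $K_X$ is Cartier, the minima defining $l(X/Z)$ and $l_z(X/Z)$ exist and are positive rational numbers.

For a coherent sheaf $\mathcal F$ we write $\PP(\mathcal F)=\Proj\Sym\mathcal F$.

\subsection{Singularities}\label{ss-sing}
We use the terminology of \cite{KM}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. Thus $X$ is terminal if $a(E,X,0)>1$ for every exceptional prime divisor $E$ over $X$.

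We need inversion of adjunction \cite{Kaw} in the following form. Let $M$ be smooth, let $H\subset M$ be a smooth divisor, and let $B\ge0$ be a divisor whose support does not contain $H$. Then $(M,H+B)$ is lc near a point of $H$ if and only if $(H,B|_H)$ is lc near that point.

\begin{lem}\label{l-lc}
Let $t_1,\dots,t_n$ be local coordinates at a closed point $o$ of a smooth variety $M$. Let $2\le k\le n$ and let $\Lambda$ be defined by $t_{k+1}=\dots=t_n=0$. Let $F$ be a regular function such that $F|_\Lambda$ equals $c\,t_1\cdots t_k$ plus terms of order $>k$ at $o$, where $c\in\C^*$. Then $(M,\Div(Ft_{k+1}\cdots t_n))$ is lc near $o$.
\end{lem}
\begin{proof}
Blow up $o$ in $\Lambda$. The exceptional divisor $\PP^{k-1}$ has coefficient $1$ in the crepant pullback of $(\Lambda,\Div(F|_\Lambda))$, and the birational transform of $\Div(F|_\Lambda)$ cuts out on it the sum of the coordinate hyperplanes. So $(\Lambda,\Div(F|_\Lambda))$ is lc near $o$ by inversion of adjunction. Applying inversion of adjunction $n-k$ more times gives the claim.
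\end{proof}

\subsection{Bend-and-break}
The following result is used only for the upper bound in Theorem \ref{t-set}.

\begin{thm}[\cite{JLR}]\label{t-bb}
Let $G$ be a projective variety and $H$ a nef $\Q$-Cartier divisor on it. Let $C$ be a curve in the smooth locus of $G$ with $K_G\cdot C<0$. Then through each point of $C$ there is a rational curve $\Gamma$ with
$$
H\cdot\Gamma\le(\dim G+1)\,\frac{H\cdot C}{-K_G\cdot C}.
$$
\end{thm}

\subsection{Singularities defined by weights}\label{ss-weights}
We call a list $\mathbf a=(1,1,-1,-1,a_1,\dots,a_t)$ of non-zero integers \emph{admissible} if its sum is zero and each positive entry is coprime to each negative entry. We allow $t=0$.

Let $S=\bigoplus_{j\in\Z}S_j$ be the polynomial ring whose variables have the weights $\mathbf a$. The first four variables are always called $s_1,s_2,u_1,u_2$. Let $R_{\mathbf a}$ be the henselisation of the local ring of $\Spec S_0$ at the image of the origin, and put
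$$
L^j=S_{-j}\otimes_{S_0}R_{\mathbf a}.
$$
The fibre of $\Spec S\to\Spec S_0$ through the origin is the union of two linear spaces, defined by the variables of positive weight and by those of negative weight. Both have codimension at least two. Outside this fibre $\mathbb G_m$ acts freely, by the coprimality condition. It follows that
\begin{itemize}
\item $R_{\mathbf a}$ is normal of dimension $t+3$, and its punctured spectrum is regular,
\item on the punctured spectrum the $L^j$ are invertible, and $L^i\otimes L^j=L^{i+j}$,
\item each $L^j$ is the module of its sections over the punctured spectrum, hence $\Hom(L^i,L^j)=L^{j-i}$.
\end{itemize}
For $t=0$, $R_{\mathbf a}$ is the henselised threefold node. In that case $L^j$ needs $|j|+1$ generators, so it is free only for $j=0$.

\section{\bf Descent of reflexive modules}

In this section we realise each $R_{\mathbf a}$ as the henselisation of a factorial local ring, over which many sums of the $L^j$ are defined.

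\subsection{Extended modules and bundles}
Let $(O,\fm)$ be a normal local domain, essentially of finite type over $\C$, of dimension at least two. Let $O^h$ be its henselisation, and let $V$ and $V^h$ be the two punctured spectra. A superscript $h$ denotes pullback. An $O^h$-module is \emph{extended} if it is isomorphic to $M^h$ for a finite $O$-module $M$. Likewise, a vector bundle on $V^h$ is \emph{extended} if it is isomorphic to the pullback of a vector bundle on $V$.

\begin{lem}\label{l-two-three}
Let $E,E',E''$ be vector bundles on $V^h$.
\begin{enumerate}
\item If $E'$ and $E\oplus E'$ are extended, then so is $E$.
\item If $0\to E'\to E\to E''\to0$ is exact and $E',E''$ are extended, then so is $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sections of a vector bundle on $V$ form a finite $O$-module, and taking sections commutes with the flat extension $O\to O^h$. So there are finite $O$-modules $M,N$ and maps $\iota\colon M^h\to N^h$ and $\pi\colon N^h\to M^h$ with $\pi\iota=\mathrm{id}$ and $\ker\pi\simeq\Gamma(V^h,E)$. We have $\Hom(M^h,N^h)=\Hom(M,N)\otimes O^h$ and $O^h/\fm O^h=O/\fm$. So there is $\iota'\colon M\to N$ with $\iota'^h\equiv\iota$ modulo $\fm\Hom(M^h,N^h)$. By Nakayama's lemma, $\pi\iota'^h$ is an automorphism of $M^h$. Hence $\ker\pi$ maps isomorphically onto $(\coker\iota')^h$. By faithful flatness, $\coker\iota'$ is locally free on $V$.

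(2) Write $E'=A^h$ and $E''=B^h$. The extension is given by a class in
$$
H^1(V^h,(B^\vee\otimes A)^h)=H^1(V,B^\vee\otimes A)\otimes_OO^h.
$$
Each element of $H^1(V,B^\vee\otimes A)$ is killed by a power of $\fm$, so this module is unchanged by tensoring with $O^h$. Thus the class comes from an extension of $B$ by $A$ on $V$.
\end{proof}

\subsection{The threefold node}

\begin{prop}\label{p-node}
There is a factorial local ring $O$ of a closed point on a threefold, with an isomorphism $O^h\simeq R_{(1,1,-1,-1)}$, such that the bundle $\bigoplus_iL^{j_i}$ on $V^h$ is extended whenever $\sum j_i=0$.
\end{prop}
\begin{proof}
\emph{Step 1.}
Let $Q$ be a non-degenerate quadratic form and $G$ a general cubic form in $t_1,\dots,t_4$. Put $A=\C[t_1,\dots,t_4]/(Q+G)$, which is a domain. The ring $A/(Q)$ is the homogeneous coordinate ring of a smooth complete intersection curve in $\PP^3$, so $Q$ is a prime element of $A$. Projection from the origin identifies $\Spec A[\frac1Q]$ with the complement of $QG=0$ in $\PP^3$; the inverse is $[t]\mapsto-\frac{Q(t)}{G(t)}t$. This complement has class group $\Z/(2,3)=0$. So $A$ is factorial by Nagata's criterion.

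Let $O$ be the local ring of $A$ at the origin. Its completion is that of a node by the Morse lemma, hence $O^h\simeq R_{(1,1,-1,-1)}$ by \cite[Corollary 2.6]{Artin}.

\emph{Step 2.}
Put $M_j=L^j\oplus L^{-j}$. We show that $M_1$ is extended. The cone $Q=G=0$ contains a line through the origin. Its ideal $I\subset O$ is generated by three linear forms. Let $M$ be the kernel of the resulting surjection $O^3\to I$. As $O$ has depth $3$ and $O/I$ has depth $1$, the module $M$ is maximal Cohen--Macaulay of rank two. It is not free. Indeed, otherwise the discrete valuation ring $O/I$, and then the residue field, would have finite projective dimension over $O$, although $O$ is not regular.

Over the complete threefold node, every maximal Cohen--Macaulay module is a direct sum of copies of the completions of $L^0,L^1,L^{-1}$ \cite{Kno}. The determinant of $M$ is trivial because $O$ is factorial. So the completion of $M$ is isomorphic to that of $M_1$. Finite modules over a Noetherian local ring are isomorphic if their completions are, hence $M^h\simeq M_1$.

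On $V^h$ we have $M_1\otimes M_j\simeq M_{j+1}\oplus M_{j-1}$. Induction and Lemma \ref{l-two-three}(1) now show that all the $M_j$ are extended.

\emph{Step 3.}
Call two vector bundles on $V^h$ equivalent if they become isomorphic after adding an extended bundle to each. The equivalence classes form a commutative monoid under direct sum. By Lemma \ref{l-two-three}(1), a bundle has class zero if and only if it is extended. Let $\lambda_j$ be the class of $L^j$. Then $\lambda_0=0$, and by Step 2, $\lambda_j$ is invertible with inverse $\lambda_{-j}$.

The sections $u_1,u_2$ of $L^1$ have no common zero on $V^h$, so they give exact Koszul sequences
$$
0\to L^{j-1}\to L^j\oplus L^j\to L^{j+1}\to0.
$$
Adding $L^{1-j}$ to the first two terms and $L^{-1-j}$ to the last two, we get
$$
0\to M_{j-1}\to L^j\oplus L^j\oplus L^{1-j}\oplus L^{-1-j}\to M_{j+1}\to0.
$$
The middle term is extended by Lemma \ref{l-two-three}(2). This says that $2\lambda_j=\lambda_{j-1}+\lambda_{j+1}$ for all $j$, so $\lambda_j=j\lambda_1$. Therefore $\bigoplus L^{j_i}$ has class $(\sum j_i)\lambda_1$, and the result follows.
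\end{proof}

\subsection{Arbitrary weights}

\begin{prop}\label{p-base}
Let $\mathbf a$ be an admissible list. Then there is a factorial local ring $O_{\mathbf a}$ of a closed point on a variety, with an isomorphism $O_{\mathbf a}^h\simeq R_{\mathbf a}$, such that the $R_{\mathbf a}$-module $\bigoplus_iL^{j_i}$ is extended whenever $\sum j_i=0$.
\end{prop}
\begin{proof}
Let $(O,\fm)$ and $V$ be as in Proposition \ref{p-node}. Let $S'=\C[s_1,s_2,u_1,u_2]\subseteq S$, and write $L'^j$ for the modules of \ref{ss-weights} attached to the node. Since $a_1+\dots+a_t=0$, there is a vector bundle $E$ on $V$ with $E^h\simeq\bigoplus L'^{a_i}$. Put
$$
\mathbb V=\Spec_V\Sym E\qquad\mbox{and}\qquad B=\Gamma(\mathbb V,\cO_{\mathbb V})=\bigoplus_{n\ge0}\Gamma(V,\Sym^nE).
$$
By flat base change,
\begin{equation}\label{eq-B}
B\otimes_OO^h\simeq\bigoplus_{n_1,\dots,n_t\ge0}L'^{\sum n_ia_i}\simeq S_0\otimes_{S'_0}O^h
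\end{equation}
as graded algebras. Here the summand with index $(n_1,\dots,n_t)$ is sent to the multiples of the monomial with these exponents in the last $t$ variables. In particular $B$ is of finite type over $O$, by faithful flatness.

The ring $B$ is a normal domain, and $\mathbb V$ is the inverse image of $V$ in $\Spec B$. The equality $B=\Gamma(\mathbb V,\cO_{\mathbb V})$ shows that $B$ has depth at least two along $\fm B$. So the complement of $\mathbb V$ has codimension at least two, and
$$
\Cl(B)=\Cl(\mathbb V)=\Cl(V)=0.
$$
Let $O_{\mathbf a}$ be the localisation of $B$ at the maximal ideal generated by $\fm$ and the elements of positive degree. It is factorial and essentially of finite type over $\C$, with residue field $\C$. Now $O^h$ is a filtered limit of \'etale algebras both over $O$ and over $S'_0$. So (\ref{eq-B}) gives $O_{\mathbf a}^h\simeq R_{\mathbf a}$.

Finally, assume $\sum j_i=0$ and pick a vector bundle $N$ on $V$ with $N^h\simeq\bigoplus L'^{j_i}$. As in (\ref{eq-B}), the $B$-module $\bigoplus_n\Gamma(V,N\otimes\Sym^nE)$ becomes $\bigoplus_iS_{-j_i}\otimes_{S_0'}O^h$ after tensoring with $O^h$. So it is finite, and its localisation is an $O_{\mathbf a}$-module whose pullback to $R_{\mathbf a}$ is $\bigoplus L^{j_i}$.
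\end{proof}

\section{\bf Mori fibre spaces of prescribed length}

In this section we construct the examples.

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.}
We begin with the base. Write $l=(d+1)\frac pq$ where $0<p<q$ are coprime integers. Let $S$ be the polynomial ring with the following variables and weights:
$$
\begin{array}{c|c|c|c|c}
s_1,s_2&u_1,u_2&y_0,\dots,y_d&y_0',\dots,y_d'&v_0,\dots,v_d\\ \hline
1&-1&p&q-p&-q
\end{array}
$$
The list $\mathbf a$ of these weights is admissible. Write $R=R_{\mathbf a}$, which has dimension $3d+6$, and put $e=(d+2)p$.

By Proposition \ref{p-base}, we can find a normal projective variety $Z$, a closed point $z\in Z$, and coherent sheaves $\mathcal A,\mathcal B$ on $Z$ such that $\cO_{Z,z}$ is factorial with henselisation $R$, and
$$
\mathcal A_z\otimes R\simeq L^e\oplus L^{-e},\qquad
\mathcal B_z\otimes R\simeq(L^p)^{\oplus(d+2)}\oplus L^{-e}.
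$$
On a punctured neighbourhood of $z$, the variety is smooth and both sheaves are locally free. We blow up $Z$ away from $z$, and replace the sheaves by their pullbacks modulo torsion. In this way we arrange that $Z^\circ=Z\setminus\{z\}$ is smooth and that $\mathcal A,\mathcal B$ are locally free on $Z^\circ$, of ranks $2$ and $d+3$. In particular, $Z$ is locally factorial.

\emph{Step 2.}
Next we choose a map $\mathcal A\to\mathcal B$. The monomial $y_0\cdots y_d$ has weight $e-p$, so it is an element of $\Hom(L^e,L^p)$. Let
$$
\phi_0\colon L^e\oplus L^{-e}\to(L^p)^{\oplus(d+2)}\oplus L^{-e}
$$
be the direct sum of $(y_0\cdots y_d,0,\dots,0)$ and the identity of $L^{-e}$.

We write $\fm$ both for the ideal sheaf of $z$ and for the maximal ideal of $R$. Let $\mathcal H=\mathcal Hom(\mathcal A,\mathcal B)$. Twisting $\mathcal A$ by the inverse of a sufficiently ample line bundle, we can assume that $\fm^{d+3}\mathcal H$ is globally generated and that $H^0(Z,\mathcal H)\to\mathcal H/\fm^{d+3}\mathcal H$ is onto. The global maps congruent to $\phi_0$ modulo $\fm^{d+3}$ then form an affine space, and this space surjects onto the fibre of $\mathcal H$ at each closed point of $Z^\circ$. Let $\phi$ be a general member of it, and put $\mathcal F=\coker\phi$.

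Over $R$, write $\phi$ as a block matrix $(\phi_{ij})$ for the above decompositions. The block $\phi_{22}\colon L^{-e}\to L^{-e}$ is invertible, so $\mathcal F_z\otimes R$ is the cokernel of
$$
\phi_{11}-\phi_{12}\phi_{22}^{-1}\phi_{21}=(g_0,\dots,g_{d+1})\colon L^e\to(L^p)^{\oplus(d+2)}.
$$
Modulo $\fm^{d+3}L^{p-e}$ we have $g_0\equiv y_0\cdots y_d$, and $g_i\equiv0$ for $i>0$.

\emph{Step 3.}
In this step we study $X^\circ=\PP(\mathcal F|_{Z^\circ})$. It is the zero scheme in $\PP(\mathcal B|_{Z^\circ})$ of the section of the rank two bundle $\mathcal A^\vee\otimes\cO(1)$ induced by $\phi$. As $\phi$ varies, this section takes all values at every point. So by generic smoothness, $X^\circ$ is smooth of pure dimension $\dim Z+d=4d+6$.

For the same reason, for $j=1,2$, the locus in $Z^\circ$ where $\phi$ has rank $2-j$ has codimension at least $j(d+1+j)$. The fibres of $X^\circ$ over this locus are $\PP^{d+j}$, so its inverse image has codimension at least $j(d+j)\ge2$. Let $Z_1\subseteq Z^\circ$ be the open set where $\phi$ has rank two. Its inverse image $X_1$ is a $\PP^d$-bundle over $Z_1$, and $X^\circ\setminus X_1$ has codimension at least two. In particular, $X^\circ$ is irreducible.

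\emph{Step 4.}
We now extend $X^\circ$ over $z$. Let $\iota\colon Z^\circ\to Z$ be the inclusion and put
$$
\mathcal R=\bigoplus_{m\ge0}\iota_*\Sym^m(\mathcal F|_{Z^\circ}).
$$
To describe this algebra at $z$, consider the ring
$$
P=(S\otimes_{S_0}R)[x_0,\dots,x_{d+1}].
$$
It is Noetherian and is a filtered limit of \'etale algebras over a polynomial ring, so it is regular. We grade it by $\Z^2$: a variable of $S$ of weight $a$ has degree $(a,0)$, and each $x_i$ has degree $(p,1)$. Then $F=\sum g_ix_i$ is homogeneous of degree $(e,1)$. Put $C=P/(F)$.

Let $\fp\subset P$ be the prime ideal generated by the $s_i,y_i,y_i'$, and let $\fn$ be the one generated by the $u_i,v_i$. Their heights are $2d+4$ and $d+3$, and the radical of $\fm P$ is $\fp\cap\fn$. By Step 2,
\begin{equation}\label{eq-F}
F\equiv x_0y_0\cdots y_d\mod\fm^{d+3}P.
\end{equation}
So $F\in\fp$ and $F\notin\fn$. Thus $\fm C$ has height at least two in the Cohen--Macaulay ring $C$, and the local cohomology modules $H^0_\fm(C)$ and $H^1_\fm(C)$ vanish. Hence each graded piece of $C$ is the module of its sections over the punctured spectrum of $R$. On that punctured spectrum, $C_{(0,m)}$ is the cokernel of
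$$
L^e\otimes\Sym^{m-1}\big((L^p)^{\oplus(d+2)}\big)\overset{F}\longrightarrow\Sym^m\big((L^p)^{\oplus(d+2)}\big),
$$
which is the pullback of $\Sym^m\mathcal F$. By flat base change we get
$$
\mathcal R_z\otimes R\simeq\bigoplus_{m\ge0}C_{(0,m)}.
$$
The right hand side is the ring of $\mathbb G_m$-invariants of a finitely generated $R$-algebra, so it is finitely generated. By faithful flatness, so is $\mathcal R_z$. As $\mathcal R$ is generated in degree one on $Z^\circ$, it is a finitely generated $\cO_Z$-algebra. We define
$$
f\colon X=\Proj_Z\mathcal R\to Z.
$$
This is a projective morphism, and $f^{-1}(Z^\circ)=X^\circ$.

\emph{Step 5.}
In this step we find the fibre over $z$ and show that $X$ is normal. Put $X^h=X\times_Z\Spec R$. A monomial of degree $(0,m)$ with $m>0$ involves some $x_i$ and some variable $w$ of negative weight. Call this weight $-a$, so $a$ is $1$ or $q$. Therefore $X^h$ is covered by the open sets $x_i^aw^p\ne0$. Such an open set is $Y/\mu_a$, where
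$$
Y=\Spec C/(x_i-1,w-1)\ \subset\ M=\Spec P/(x_i-1,w-1).
$$
Here $\mu_a$ acts trivially on the $x_j$, and on the variables of $S$ through their weights. The scheme $M$ is a limit of \'etale schemes over the affine space of the remaining variables, and $Y$ is the hypersurface $F=0$ in it.

Since $w=1$ on $Y$, the fibre of $Y$ over $z$ is the zero set of $\fp$, which has codimension $2d+3$. Outside this set $\mu_a$ acts freely, because $1$, $p$ and $q-p$ are coprime to $q$. So there $Y$ is \'etale over $X^h$, hence it is regular by Step 3. By Serre's criterion, $Y$ is normal. We conclude that $X$ is a normal variety and that the fibre over $z$ has codimension $2d+3$.

Let $T$ be this fibre with its reduced structure. We have $C/\fp C=\C[u_i,v_i,x_i]$, so
\begin{equation}\label{eq-T}
T\simeq\PP(1,1,q,\dots,q)\times\PP^{d+1},\qquad\cO_X(m)|_T\simeq\cO(pm)\boxtimes\cO(m)
\end{equation}
for sufficiently divisible $m$. The weight $q$ occurs $d+1$ times.

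\emph{Step 6.}
We compute the class group of $X$. By Steps 3 and 5, the complements of $X_1\subset X$ and $Z_1\subset Z$ have codimension at least two. Let $\xi$ be the Weil divisor class on $X$ which extends the class of $\cO(1)$ on the projective bundle $X_1$. Since $Z$ is locally factorial,
$$
\Cl(X)=\Z\xi\oplus f^*\Pic(Z),\qquad K_X\sim-(d+1)\xi+f^*(K_Z+\det\mathcal F).
$$
For sufficiently divisible $m$, the sheaf $\cO_X(m)$ is invertible and ample over $Z$, and its class is $m\xi$. So $X$ is $\Q$-factorial, $\rho(X/Z)=1$, and $-K_X$ is ample over $Z$. Also $f_*\cO_X=\cO_Z$, because $Z$ is normal and the general fibre is $\PP^d$.

\emph{Step 7.}
In this step we show that $X$ is terminal. The elements $s_1u_1$ and $s_2u_2$ lie in $\fm$, so they define functions on $X^h$ that vanish on $T$. Let $D$ be the sum of their divisors. We claim that $(X^h,D)$ is lc near $T$. All the data are defined over an \'etale neighbourhood of $z$, so we may treat $X^h$, $Y$ and $M$ as varieties.

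Take a chart as in Step 5 and a closed point $o\in Y$ over $z$. The remaining variables, minus their values at $o$, are local coordinates on $M$. The $s_j,y_j,y_j'$ all vanish at $o$. Let $\Lambda\subset M$ be the coordinate subspace through $o$ along which only $y_0,\dots,y_d$ vary, together with $x_0$ in case $x_0(o)=0$. Then $2\le\dim\Lambda\le d+2$. By (\ref{eq-F}), $F|_\Lambda$ is a non-zero constant times the product of the coordinates of $\Lambda$, plus terms of order at least $d+3$. Each of $s_1,s_2,u_1,u_2$ is either a unit at $o$ or one of the coordinates defining $\Lambda$. So by Lemma \ref{l-lc}, the pair
$$
(M,\ Y+\Div(s_1u_1s_2u_2))
$$
is lc near $o$. By adjunction, so is $(Y,\Div(s_1u_1s_2u_2))$. The quotient map $Y\to Y/\mu_a$ is \'etale in codimension one, so the claim follows from \cite[Proposition 5.20]{KM}.

Log discrepancies are unchanged by passing to an \'etale neighbourhood. So for each prime divisor $E$ over $X$ with centre inside $T$, we get
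$$
a(E,X,0)\ge\operatorname{ord}_E(s_1u_1)+\operatorname{ord}_E(s_2u_2)\ge2.
$$
Since $X\setminus T$ is smooth, $X$ is terminal. Together with Step 6, this shows that $f$ is a Mori fibre space.

\emph{Step 8.}
It remains to compute the length. For a curve $\Gamma$ contracted by $f$, we have $-K_X\cdot\Gamma=(d+1)\,\xi\cdot\Gamma$. If $\Gamma$ lies over $Z^\circ$, then $\xi$ is Cartier along $\Gamma$, so $\xi\cdot\Gamma\ge1$.

Assume that $\Gamma\subset T$. The sheaf $\cO(q)$ on $\PP(1,1,q,\dots,q)$ is invertible and ample. Let $\alpha$ be the degree of its pullback on $\Gamma$, and let $\beta$ be the degree of the pullback of $\cO_{\PP^{d+1}}(1)$. These are non-negative integers, not both zero. By (\ref{eq-T}),
$$
\xi\cdot\Gamma=\frac pq\,\alpha+\beta\ge\frac pq.
$$
Now take $\Gamma$ to be the line $\PP(q,q)\simeq\PP^1$ with coordinates $v_0,v_1$, times a point of $\PP^{d+1}$. Then $\alpha=1$ and $\beta=0$. Therefore
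$$
l(X/Z)=l_z(X/Z)=(d+1)\frac pq=l.
$$
\end{proof}

\section{\bf The set of lengths}

\begin{proof}[Proof of Theorem \ref{t-set}]
Statement (1) implies (2), by taking $z$ to be the image of a contracted curve of least degree. Statement (3) implies (1) by Theorem \ref{t-main} if $l<d+1$, and by considering a trivial $\PP^d$-bundle if $l=d+1$.

Assume (2). We noted in \ref{ss-mfs} that $l$ is a positive rational number. Let $G$ be a general fibre of $X\to Z$. It is normal of dimension $d$, and $-K_G=-K_X|_G$ is ample. Apply Theorem \ref{t-bb} to $H=-K_G$ and a general complete intersection curve in $G$. This gives a curve $\Gamma\subseteq G$ with $-K_X\cdot\Gamma\le d+1$.

The effective one-cycles in the fibres whose degree with respect to $-K_X$ is positive and at most $d+1$ are parametrised by a relative Chow variety, which is projective over $Z$. Its image in $Z$ is closed and dense, so it contains $z$. A component of a cycle over $z$ then shows that $l\le d+1$.
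\end{proof}

\begin{proof}[Proof of Corollary \ref{c-dense}]
Put $d=\lfloor\frac{n-6}4\rfloor$, so that $d\ge1$ and $d+1=\lfloor\frac{n-2}4\rfloor$. The value $d+1$ is attained on $\PP^d\times\PP^{n-d}$. For a rational number $l\in(0,d+1)$, take $X\to Z$ from Theorem \ref{t-main} and multiply both $X$ and $Z$ by $\PP^{n-4d-6}$. The result is a Mori fibre space of length $l$ whose total space is projective, $\Q$-factorial and terminal of dimension $n$.
\end{proof}

\end{document}
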